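\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Density of localization operators without Wiener's Tauberian theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luef and Skrettingland characterized the windows whose localization operators
are dense in the trace class, dense in the Hilbert--Schmidt class, or weak*
dense in the bounded operators. We give a short and self-contained proof of
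their theorem for arbitrary square-integrable windows. It uses neither Wiener's
Tauberian theorem nor the convolution of two operators. Parseval's identity
expands a localization operator into products of Hilbert--Schmidt operators,
and density in the trace class then follows from a Cauchy--Schwarz estimate on
small cubes. The argument also proves Werner's Tauberian theorem for general
trace class operators.
\end{abstract}

\maketitle
\markboth{Density of localization operators}{Density of localization operators}

\section{Introduction}

Two windows $\varphi_1,\varphi_2\in L^2(\R^d)$ and a symbol $f$ on $\R^{2d}$
determine the localization operator
\[
 \A_f^{\varphi_1,\varphi_2}\psi
 =\int_{\R^{2d}}f(z)\inner{\psi}{\pi(z)\varphi_1}\,\pi(z)\varphi_2\,dz,
\]
where $\pi(z)$ is the time-frequency shift by $z$. Whether all operators can be
approximated by these depends on the zero set $Z$ of the cross-ambiguity
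function of the windows. Extending work of Bayer and Gr\"ochenig \cite{BG},
Luef and Skrettingland \cite[Thm.~7.7]{LS} proved three equivalences. Symbols
in $L^1$ give a dense subspace of the trace class exactly when $Z$ is empty.
Symbols in $L^2$ give a dense subspace of the Hilbert--Schmidt class exactly
when $Z$ is a null set. Bounded symbols give a weak* dense subspace of the
bounded operators exactly when $Z$ has dense complement.

The difficult implication is that $Z=\emptyset$ forces density in the trace
class. The proofs known to us follow Werner \cite{Werner} and Kiukas, Lahti,
Schultz and Werner \cite{KLSW}; see also \cite{FG} for abelian groups and
\cite{Wendt} for the role of associativity. One defines the convolution of two
operators, shows that it is integrable and associative, and computes its
Fourier transform. This turns the question into one about functions, which is
answered by quoting Wiener's Tauberian theorem \cite{Wiener}.

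We replace both the reduction and Wiener's theorem by two lemmas.
Lemma~\ref{lem:product} is the identity
\[
 \A_{f\overline g}^{\varphi_1,\varphi_2}
 =\sum_j\A_f^{e_j,\varphi_2}\bigl(\A_g^{e_j,\varphi_1}\bigr)^*,
\]
where $\{e_j\}$ is an orthonormal basis. It is an instance of Parseval's
identity, and it converts a functional that vanishes on the localization
operators into an operator annihilated by a Schur multiplier without zeros.
Lemma~\ref{lem:schur} shows that every small block $D$ of such an operator
satisfies $\|D\|\le\frac23\|D\|$, and so is zero. No function has to be
inverted, so Wiener's lemma, Gelfand theory and Neumann series are not needed.
Neither are approximate identities or interpolation. We take for granted only
Plancherel's theorem, the Hahn--Banach theorem and the basic theory of trace
class and Hilbert--Schmidt operators.

The contribution is this route to trace class density, which to our knowledge
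is new. Its ingredients have predecessors. Lemma~\ref{lem:schur} is essentially
the case of an empty zero set in a lemma of Shulman and Turowska
\cite[Lem.~4.1]{ST}, part of the theory of operator synthesis begun by Arveson
\cite{Arveson}; we prove it directly. Passing from a function $a(z)$ to the
Schur multiplier $a(z-z')$ is a familiar device for Fourier algebras
\cite{BF,LT}, and working on sets where a Fourier transform is nearly constant
goes back to Wiener \cite{Wiener}. The five other implications are consequences
of Plancherel's theorem for operators. For these we give the known arguments
\cite{KLSW,BG} in a condensed form.

\section{Prerequisites}

\subsection{Notation and conventions}
We write $\Hi=L^2(\R^d)$ and fix an orthonormal basis
$\{e_j\}_{j\in\mathbb N}$ of $\Hi$. Inner products are antilinear in the second
argument, and $\psi\otimes\varphi$ is the operator
$\xi\mapsto\inner{\xi}{\varphi}\psi$. Multiplication by the indicator function
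of a set $E$ is denoted by $1_E$.

\subsection{Schatten classes}
Let $\T^1\subset\T^2\subset B(\Hi)$ be the trace class, Hilbert--Schmidt and
bounded operators on $\Hi$. We use the following standard facts \cite{Simon}.
The bracket $\inner{S}{T}=\tr(ST^*)$ is the inner product of $\T^2$, and it
identifies $B(\Hi)$ with the dual of $\T^1$. The map from an operator to its
integral kernel is unitary from $\T^2$ onto $L^2(\R^{2d})$, and
$\|XY^*\|_{\T^1}\le\|X\|_{\T^2}\|Y\|_{\T^2}$. Each $S\in\T^1$ has a singular
value decomposition $S=\sum_ns_n\,\xi_n\otimes\eta_n$, with unit vectors
$\xi_n,\eta_n$ and numbers $s_n\geq0$ whose sum is $\|S\|_{\T^1}$.

\subsection{Time-frequency shifts and the symplectic Fourier transform}
For $z=(x,\omega)\in\R^{2d}$ let
$\pi(z)\psi(t)=e^{2\pi i\omega\cdot t}\psi(t-x)$. These unitary operators are
strongly continuous in $z$, the product $\pi(z)\pi(z')^*$ is a unimodular
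multiple of $\pi(z-z')$, and
\begin{equation}\label{eq:ccr}
 \pi(z)\pi(z')=e^{2\pi i\sigma(z,z')}\pi(z')\pi(z),
 \qquad \sigma(z,z')=\omega\cdot x'-\omega'\cdot x.
\end{equation}
The symplectic Fourier transform
$\F_\sigma f(z)=\int f(z')e^{-2\pi i\sigma(z,z')}\,dz'$ extends to a unitary
operator on $L^2(\R^{2d})$ whose square is the identity.

The short-time Fourier transform
$V_\varphi\psi(z)=\inner{\psi}{\pi(z)\varphi}$ is continuous and bounded by
$\|\varphi\|\|\psi\|$. Its $L^2$ norm equals $\|\varphi\|\|\psi\|$; this is
Moyal's identity, which is contained in Proposition~\ref{prop:plancherel}. The
cross-ambiguity function is
$A(\psi,\varphi)(z)=e^{\pi ix\cdot\omega}V_\varphi\psi(z)$, so it has the same
zeros as $V_\varphi\psi$.

\subsection{Localization operators and the Berezin transform}
Let $\varphi_1,\varphi_2\in\Hi$ and $f\in L^p(\R^{2d})$ with
$1\le p\le\infty$. The operator $\A_f=\A_f^{\varphi_1,\varphi_2}$ is defined by
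\begin{equation}\label{eq:def}
 \inner{\A_f\psi}{\phi}
 =\int f\;V_{\varphi_1}\psi\;\overline{V_{\varphi_2}\phi}\,dz,
 \qquad\psi,\phi\in\Hi.
\end{equation}
The product $V_{\varphi_1}\psi\,\overline{V_{\varphi_2}\phi}$ has norm at most
$\|\varphi_1\|\|\varphi_2\|\|\psi\|\|\phi\|$ in $L^1$ and in $L^\infty$, hence
in every $L^q$. Thus $f\mapsto\A_f$ is bounded from $L^p$ to $B(\Hi)$.

The Berezin transform of an operator $T$ is
$\B T(z)=\inner{T\pi(z)\varphi_1}{\pi(z)\varphi_2}$. For $T\in\T^1$ it belongs
to every $L^q$, and
\begin{equation}\label{eq:berezin}
 \inner{\A_f}{T}=\int f\,\overline{\B T}\,dz .
\end{equation}
Indeed, for $T=\phi\otimes\psi$ this is \eqref{eq:def}, and the bound just
given allows us to sum over a singular value decomposition.

\section{A Fourier transform for operators}

For $S\in\T^1$ put $\widehat S(z)=\tr(S\pi(z)^*)$. Up to a phase factor this is
the Fourier--Wigner transform of \cite{Werner,LS}. We have
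$(\psi\otimes\varphi)^\wedge=V_\varphi\psi$, so $\widehat S$ is continuous and
bounded by the singular value decomposition. The two propositions of this
section are well known \cite{Pool,Werner}, and their proofs are short enough to
include.

\begin{prop}\label{prop:plancherel}
The map $S\mapsto\widehat S$ extends to a unitary operator from $\T^2$ onto
$L^2(\R^{2d})$. In particular, $\{V_{e_j}e_i\}_{i,j\in\mathbb N}$ is an
orthonormal basis of $L^2(\R^{2d})$.
\end{prop}

\begin{proof}
Given the kernel $K$ of an operator in $\T^2$, form $K(t,t-x)$ and take the
Fourier transform in $t$. Both steps are unitary on $L^2(\R^{2d})$. Together
they send the kernel $\psi(t)\overline{\varphi(s)}$ of $\psi\otimes\varphi$ to
$V_\varphi\psi$, and hence the kernel of any $S\in\T^1$ to $\widehat S$.
Finally, the operators $e_i\otimes e_j$ form an orthonormal basis of $\T^2$.
\end{proof}

\begin{prop}\label{prop:symbol}
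Let $p\in\{1,2\}$ and $f\in L^p(\R^{2d})$. Then
$\A_f^{\varphi_1,\varphi_2}\in\T^p$ and
\[
 \bigl(\A_f^{\varphi_1,\varphi_2}\bigr)^\wedge
 =\F_\sigma f\cdot V_{\varphi_1}\varphi_2,
\]
with equality at every point if $p=1$.
\end{prop}

\begin{proof}
For $p=1$, the operator $\A_f$ is the Bochner integral in $\T^1$ of
$f(z')\,(\pi(z')\varphi_2)\otimes(\pi(z')\varphi_1)$. By \eqref{eq:ccr},
\[
 \widehat{\A_f}(z)
 =\int f(z')\inner{\pi(z')\varphi_2}{\pi(z)\pi(z')\varphi_1}\,dz'
 =\F_\sigma f(z)\,V_{\varphi_1}\varphi_2(z).
\]
For $p=2$, let $f_n\in L^1\cap L^2$ converge to $f$ in $L^2$. Then
$\widehat{\A_{f_n}}\to\F_\sigma f\cdot V_{\varphi_1}\varphi_2$ in $L^2$, so
$\A_{f_n}$ converges in $\T^2$. The limit is $\A_f$, because
$\A_{f_n}\to\A_f$ in $B(\Hi)$.
\end{proof}

\section{Localization operators as sums of products}

To the windows $\varphi_1,\varphi_2$ we associate the functions
\begin{equation}\label{eq:uv}
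 u_j=V_{e_j}\varphi_2,\qquad v_j=V_{e_j}\varphi_1 .
\end{equation}
The sequences $u(z)=(u_j(z))_j$ and $v(z)=(v_j(z))_j$ are the coordinates of
$\pi(z)^*\varphi_2$ and $\pi(z)^*\varphi_1$. Hence $u,v:\R^{2d}\to\ell^2$ are
continuous, $\|u(z)\|=\|\varphi_2\|$, $\|v(z)\|=\|\varphi_1\|$, and
\begin{equation}\label{eq:gram}
 |\inner{u(z)}{v(z')}|
 =|\inner{\varphi_2}{\pi(z)\pi(z')^*\varphi_1}|
 =|V_{\varphi_1}\varphi_2(z-z')|.
\end{equation}

\begin{lem}\label{lem:product}
For $f,g\in L^2(\R^{2d})$ let $X_j=\A_f^{e_j,\varphi_2}$ and
$Y_j=\A_g^{e_j,\varphi_1}$. Then $\widehat{X_j}=u_j\F_\sigma f$,
$\widehat{Y_j}=v_j\F_\sigma g$ and
\[
 \A_{f\overline g}^{\varphi_1,\varphi_2}=\sum_jX_jY_j^*,
\]
where the series converges absolutely in $\T^1$.
\end{lem}

\begin{proof}
The transforms are given by Proposition~\ref{prop:symbol}. They show that
$\sum_j\|X_j\|_{\T^2}^2=\|f\|_2^2\|\varphi_2\|^2$ and
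$\sum_j\|Y_j\|_{\T^2}^2=\|g\|_2^2\|\varphi_1\|^2$, so the series converges
absolutely. For $\psi,\phi\in\Hi$, formula \eqref{eq:def} and Parseval's
identity for the bases $\{e_i\}$ and $\{V_{e_j}e_i\}$ give
\begin{align*}
 \sum_j\inner{X_jY_j^*\psi}{\phi}
 &=\sum_{i,j}\inner{\psi}{Y_je_i}\inner{X_je_i}{\phi}\\
 &=\sum_{i,j}\inner{\overline g\,V_{\varphi_1}\psi}{V_{e_j}e_i}
             \inner{V_{e_j}e_i}{\overline f\,V_{\varphi_2}\phi}\\
 &=\inner{\overline g\,V_{\varphi_1}\psi}{\overline f\,V_{\varphi_2}\phi}
  =\inner{\A_{f\overline g}^{\varphi_1,\varphi_2}\psi}{\phi}.\qedhere
\end{align*}
\end{proof}

\section{A substitute for Wiener's theorem and density theorems}

\subsection{A Hilbert space result}
If the operator $C$ in the next lemma had an integral kernel, the hypothesis
would say that this kernel times a function without zeros vanishes. The lemma
draws the expected conclusion for every bounded operator.

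\begin{lem}\label{lem:schur}
Let $u,v$ be continuous maps from $\R^n$ to the unit sphere of $\ell^2$ such
that $\inner{u(z)}{v(z')}\neq0$ for all $z,z'$. If $C$ is a bounded operator on
$L^2(\R^n)$ and
\[
 \sum_j\inner{C(u_jh)}{v_jk}=0\qquad\text{for all }h,k\in L^2(\R^n),
\]
then $C=0$.
\end{lem}

\begin{proof}
Fix a compact cube $Q$, and let $c>0$ be the minimum of
$|\inner{u(z)}{v(z')}|$ on $Q\times Q$. Divide $Q$ into finitely many cubes
whose images under $u$ and $v$ have diameter at most $c/3$. As $Q$ is
arbitrary, it suffices to show that $D=1_FC1_E$ is zero whenever $E$ and $F$
are among these cubes.

Let $h\in L^2(E)$ and $k\in L^2(F)$ be unit vectors. For continuous
$a,b:Q\to\ell^2$ put $[a,b]=\sum_j\inner{D(a_jh)}{b_jk}$. The Cauchy--Schwarz
inequality gives
\[
 |[a,b]|\le\|D\|\Bigl(\sum_j\|a_jh\|_2^2\Bigr)^{1/2}
                \Bigl(\sum_j\|b_jk\|_2^2\Bigr)^{1/2}
 \le\|D\|\,\sup_E\|a\|\,\sup_F\|b\|.
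\]
Choose a value $u^0$ of $u$ on $E$ and a value $v^0$ of $v$ on $F$, and regard
them as constant functions. Since $[u,v]=0$ by hypothesis,
\[
 \inner{u^0}{v^0}\inner{Dh}{k}=[u^0,v^0]=[u^0-u,v^0]+[u,v^0-v].
\]
Therefore $c\,|\inner{Dh}{k}|\le\frac{2c}{3}\|D\|$. Taking the supremum over
$h$ and $k$ yields $\|D\|\le\frac23\|D\|$, so $D=0$.
\end{proof}

\subsection{Tauberian theorems for localization operators}
We can now prove the theorem of Luef and Skrettingland.

\begin{thm}\label{thm:main}
Let $\varphi_1,\varphi_2\in L^2(\R^d)$, and let $Z\subset\R^{2d}$ be the zero
set of $A(\varphi_2,\varphi_1)$.
\begin{enumerate}
\item $\{\A_f^{\varphi_1,\varphi_2}:f\in L^1(\R^{2d})\}$ is dense in $\T^1$ if
and only if $Z=\emptyset$.
\item $\{\A_f^{\varphi_1,\varphi_2}:f\in L^2(\R^{2d})\}$ is dense in $\T^2$ if
and only if $Z$ is a Lebesgue null set.
\item $\{\A_f^{\varphi_1,\varphi_2}:f\in L^\infty(\R^{2d})\}$ is weak* dense in
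$B(\Hi)$ if and only if $\R^{2d}\setminus Z$ is dense.
\end{enumerate}
\end{thm}

\begin{proof}
If a window is zero, all six conditions fail. We may therefore assume that
$\|\varphi_1\|=\|\varphi_2\|=1$. By the Hahn--Banach theorem, density means in
each case that the annihilator, taken in $B(\Hi)$, $\T^2$ and $\T^1$
respectively, is zero.

(1) Suppose that $Z=\emptyset$, and let $T\in B(\Hi)$ satisfy $\tr(T\A_f)=0$
for all $f\in L^1$. By Proposition~\ref{prop:plancherel}, the formula
$C\widehat X=\widehat{TX}$ for $X\in\T^2$ defines a bounded operator on
$L^2(\R^{2d})$. Given $h,k\in L^2(\R^{2d})$, apply Lemma~\ref{lem:product} to
$f=\F_\sigma h$ and $g=\F_\sigma k$. Since $f\overline g\in L^1$,
\[
 0=\tr(T\A_{f\overline g})=\sum_j\inner{TX_j}{Y_j}
  =\sum_j\inner{C(u_jh)}{v_jk}.
\]
By \eqref{eq:gram}, Lemma~\ref{lem:schur} applies and gives $C=0$. Thus $TX=0$
for all $X\in\T^2$, and $T=0$.

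Conversely, if $z_0\in Z$, then
$\inner{\A_f}{\pi(z_0)}=\widehat{\A_f}(z_0)=0$ for all $f\in L^1$ by
Proposition~\ref{prop:symbol}. So the annihilator contains $\pi(z_0)$.

(2) By Propositions~\ref{prop:plancherel} and~\ref{prop:symbol}, an operator
$T\in\T^2$ is orthogonal to all $\A_f$ with $f\in L^2$ precisely when
\begin{equation}\label{eq:ann}
 \widehat T=0\quad\text{almost everywhere on }\R^{2d}\setminus Z.
\end{equation}
As $\widehat T$ can be any function in $L^2(\R^{2d})$, this forces $T=0$ if and
only if $Z$ is a null set.

(3) Let $T\in\T^1$. By \eqref{eq:berezin}, $T$ annihilates
$\{\A_f:f\in L^p\}$ exactly when $\B T=0$, and this condition does not depend
on $p$. So the annihilator for $p=\infty$ consists of those $T\in\T^1$ that
satisfy \eqref{eq:ann}. If the open set $\R^{2d}\setminus Z$ is dense, then
\eqref{eq:ann} and the continuity of $\widehat T$ give $\widehat T=0$, so
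$T=0$.

Otherwise $Z$ has an interior point $z_0$. Choose a Schwartz function $g$ such
that $\F_\sigma g$ is supported in $Z$ and $\F_\sigma g(z_0)=1$. By
Proposition~\ref{prop:symbol}, the operator
$T=\A_g^{\varphi_1,\pi(z_0)\varphi_1}$ lies in $\T^1$ and satisfies
\eqref{eq:ann}. It is nonzero because $\widehat T(z_0)=1$.
\end{proof}

\subsection{General trace class operators}
One more summation index gives the theorem of Werner \cite{Werner} and Kiukas
et al.\ \cite{KLSW} from which Theorem~\ref{thm:main} is deduced in \cite{LS}.
For $S\in\T^1$ with singular value decomposition
$\sum_ns_n\,\xi_n\otimes\eta_n$, and for $f\in L^p(\R^{2d})$, put
\[
 \alpha_zS=\pi(z)S\pi(z)^*,\qquad
 f\ast S=\int f(z)\,\alpha_zS\,dz=\sum_ns_n\A_f^{\eta_n,\xi_n}.
\]
The integral is understood weakly. The series converges absolutely in $B(\Hi)$,
and also in $\T^p$ when $p\in\{1,2\}$.

\begin{thm}
Let $S\in\T^1$, and let $Z$ be the zero set of $\widehat S$. The three
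equivalences of Theorem~\ref{thm:main} hold with $f\ast S$ in place of
$\A_f^{\varphi_1,\varphi_2}$. They also hold when each of the three subspaces
is replaced by the linear span of $\{\alpha_zS:z\in\R^{2d}\}$.
\end{thm}

\begin{proof}
We may assume that $\sum_ns_n=1$. Summation over $n$ gives
$\widehat{f\ast S}=\F_\sigma f\cdot\widehat S$ for $p\in\{1,2\}$, and it gives
\eqref{eq:berezin} for $f\ast S$ with $\B T(z)=\inner{T}{\alpha_zS}$. Replace
\eqref{eq:uv} by
\[
 u_{n,j}=\sqrt{s_n}\,V_{e_j}\xi_n,\qquad v_{n,j}=\sqrt{s_n}\,V_{e_j}\eta_n.
\]
Then $u$ and $v$ take values in the unit sphere of $\ell^2$, and they are
continuous by dominated convergence. Moreover
\[
 |\inner{u(z)}{v(z')}|
 =\Bigl|\sum_ns_n\inner{\xi_n}{\pi(z)\pi(z')^*\eta_n}\Bigr|
 =|\widehat S(z-z')|.
\]
Summing Lemma~\ref{lem:product} over $n$ shows that it holds for
$(f\overline g)\ast S$, with $X_{n,j}=\sqrt{s_n}\,\A_f^{e_j,\xi_n}$ and
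$Y_{n,j}=\sqrt{s_n}\,\A_g^{e_j,\eta_n}$. The proof of Theorem~\ref{thm:main}
now applies as written, with any unit vector as $\varphi_1$ in its last
paragraph.

For the second assertion we compare annihilators. If $T\in B(\Hi)$, then $\B T$
is bounded and continuous, and \eqref{eq:berezin} holds for $f\in L^1$ because
$f\ast S$ is then a Bochner integral in $\T^1$. Hence $T$ annihilates all
$\alpha_zS$ if and only if it annihilates $L^1\ast S$, and if and only if it
annihilates $(L^1\cap L^2)\ast S$. For $T\in\T^2$ this is equivalent to
annihilating $L^2\ast S$, by continuity. For $T\in\T^1$ it is equivalent to
annihilating $L^\infty\ast S$, by \eqref{eq:berezin}.
\end{proof}

\begin{rem}
Wiener's classical theorem follows from Lemma~\ref{lem:schur} in the same way.
Let $\F$ be the Fourier transform on $\R^d$. Suppose that $w\in L^1(\R^d)$ has
norm one and that $\F w$ has no zeros. Write $w=\xi\overline\eta$ with unit
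vectors $\xi,\eta\in\Hi$, and put $u_j=\F(\xi\overline{e_j})$ and
$v_j=\F(\eta\overline{e_j})$, so that $\inner{u(z)}{v(z')}=\F w(z-z')$. For
$b\in L^\infty(\R^d)$ define $Ch=\F(b\,\F^{-1}h)$. Parseval's identity gives
\[
 \sum_j\inner{C(u_j\F\psi)}{v_j\F\phi}
 =\int\psi(r)\overline{\phi(r)}\int b(t)\,w(t-r)\,dt\,dr,
 \qquad\psi,\phi\in\Hi.
\]
If $b$ annihilates all translates of $w$, then $C=0$ by the lemma, and so
$b=0$. Thus the translates of $w$ span a dense subspace of $L^1(\R^d)$.
\end{rem}

\end{document}
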